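\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\seg}{\mathsf c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of exponential mixing for time changes]{A short proof of exponential mixing for time changes of hyperbolic geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoule, Manso, Ndiaye and War proved that smooth time changes of the geodesic flow of a closed hyperbolic manifold mix exponentially for all equilibrium states of H\"older potentials. We give a short proof, valid for time changes of class $C^{2+\alpha}$. The geometry is reduced to one inequality: when a cylinder is refined, the size of the temporal distance on it decreases at a rate bounded above and below. Dolgopyat's estimate follows from this inequality by conditional expectations and a variance identity. One argument covers contact and non-contact time changes, all equilibrium states and all non-zero frequencies. No earlier theorem on exponential mixing of flows is used.
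\end{abstract}

\maketitle

\section{Introduction and statement of results}

A flow on a closed manifold is \emph{Anosov} if, transversally to its orbits, the tangent bundle is the sum of an exponentially contracted and an exponentially expanded invariant bundle. When such a flow is transitive, each H\"older function $\varpi$ has exactly one \emph{equilibrium state} $\mu_\varpi$, that is, one invariant probability for which the sum of the entropy and the mean of $\varpi$ is largest \cite{BR75}. The SRB measure and the measure of maximal entropy are examples. The question of whether correlations decay exponentially for these measures goes back to Bowen and Ruelle. Its difficulty lies in the flow direction, where there is no hyperbolicity.

Let $M=\Gamma\backslash\HH^n$, $n\ge2$, where $\Gamma$ is a torsion-free cocompact lattice in $G=SO_0(n,1)$. Let $Z$ generate the unit speed geodesic flow on $SM$. For a positive function $\psi$ on $SM$, denote by $f^t_\psi$ the flow of $Z/\psi$. It is Anosov and transitive, and its orbits and weak foliations are those of the geodesic flow.

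\begin{mainthm}\label{thm:A}
Let $\psi\in C^{2+\alpha}(SM)$ be positive, where $0<\alpha<1$. Let $\varpi$ be H\"older, let $\mu_\varpi$ be its equilibrium state for $f_\psi^t$, and let $\beta\in(0,1]$. Then there are $C,\gamma>0$ such that
\[
\Big|\int A\cdot B\circ f^t_\psi\,d\mu_\varpi-\int A\,d\mu_\varpi\int B\,d\mu_\varpi\Big|\le Ce^{-\gamma t}\|A\|_{C^\beta}\|B\|_{C^\beta}
\]
for all $A,B\in C^\beta(SM)$ and all $t\ge0$.
\end{mainthm}

For $\psi\in C^\infty$ this is the main theorem of \cite{KMNW}. Our purpose is to give a simpler proof.

The geometry enters through a single quantity. A Markov section (Section~\ref{sec:prelim}) gives a one-sided subshift $(\Sigma^+,\sigma)$ and a H\"older return time $\tau$ on it. Suppose that $x,y\in\Sigma^+$ have the same first letter, and that $\omega=\cdots\omega_{-2}\omega_{-1}$ is a \emph{past} that may precede this letter. Put
\[
\Delta_\omega(x,y)=\sum_{k\ge1}\big[\tau(\omega_{-k}\cdots\omega_{-1}x)-\tau(\omega_{-k}\cdots\omega_{-1}y)\big].
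\]
The difference $\Delta_\omega-\Delta_{\omega'}$ is the \emph{temporal distance}. Its size on the cylinder $[I]$ of a non-empty word $I$ is
\[
D(I)=\sup\big\{|\Delta_\omega(x,y)-\Delta_{\omega'}(x,y)|:\ x,y\in[I],\ \omega,\omega'\text{ pasts}\big\}.
\]

\begin{mainthm}[Size of the temporal distance]\label{thm:B}
Let $\psi$ be as in Theorem~\ref{thm:A}, and let the Markov section be small enough. There are $C>1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:D}
0<C^{-m}D(I)\le D(I')\le C\theta^mD(I)
\end{equation}
whenever $I'$ is obtained from $I$ by adding $m\ge0$ letters in all, on the left, on the right or on both sides.
\end{mainthm}

The rest of the proof uses nothing about the geometry except \eqref{eq:D}. Let $\mu$ be a Gibbs measure on $\Sigma^+$ with normalized H\"older potential $\phi$, let $\|\cdot\|_\theta$ be the symbolic H\"older norm, and put
\[
\cL_sh(x)=\sum_{\sigma y=x}e^{\phi(y)-s\tau(y)}h(y),\qquad s=r+ib .
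\]

\begin{prop}[Dolgopyat estimate]\label{prop:L2}
Assume that \eqref{eq:D} holds and that $\|\tau\|_\theta$ and $\|\phi\|_\theta$ are finite. For every $b_0>0$ there are $C,r_0>0$ and $\lambda<1$ such that
\[
\|\cL_s^mh\|_{L^2(\mu)}\le C(1+|b|)\,\lambda^m\,\|h\|_\theta\qquad(|r|\le r_0,\ |b|\ge b_0,\ m\ge0).
\]
\end{prop}

\smallskip\noindent\textbf{Context.}
Cancellation between inverse branches of a twisted transfer operator is Dolgopyat's idea \cite{Dol98}; his theorem assumes $C^1$ strong foliations. Contact flows were treated by Liverani \cite{Liv04} for the volume, and by Stoyanov \cite{Sto25} and Wu \cite{Wu26} for all equilibrium states. Tsujii and Zhang \cite{TZ23} settled the case of smooth flows in dimension three, using scales that vary from point to point. These results do not cover a general time change when $n\ge3$, and we know of no proof of that case for all equilibrium states other than \cite{KMNW}. Dong and Qiao \cite{DQ26} treat the smooth measure for time changes of many homogeneous flows, and for hyperbolic frame flows they follow the approach of \cite{KMNW}.

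\smallskip\noindent\textbf{Relation to Khoule--Manso--Ndiaye--War.}
Three ideas are taken from \cite{KMNW}, and are proved again here in the form we need.
\begin{itemize}
\item To first order, the temporal distance is a Birkhoff integral of a mixed second derivative (our Lemma~\ref{lem:expansion}).
\item The time change is rigid if these integrals are bounded (our Lemma~\ref{lem:rigid}). A closely related rigidity theorem is due to Foulon and Hasselblatt \cite[Thm.~1.8]{FH10}.
\item A large integral can be inserted in the past of any orbit (used in our Lemma~\ref{lem:lower}).
\end{itemize}
The proof in \cite{KMNW} quotes \cite{Sto25} in the contact case. In the other case it studies the canonical $1$-form, using exponential mixing of the frame flow and Liv\v sic regularity. It then constructs branches with prescribed gap directions, invariant cones and Dolgopyat operators, and proves sup-norm decay. Small frequencies and general equilibrium states need further arguments. All these steps are absent here. Our inputs are Markov sections, their thermodynamic formalism, and Moore's ergodicity theorem.

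\smallskip\noindent\textbf{Strategy.}
\begin{enumerate}
\item \emph{Cut geodesics along concentric hemispheres.} The expansion of the temporal distance is then Taylor's formula under an integral sign.
\item \emph{Let the temporal distance define the scale.} At frequency $b$, a cell is a maximal cylinder with $|b|D(I)\le1$. A rectangle that nearly attains the supremum $D(I)$ has a phase which is neither small nor close to a non-zero multiple of $2\pi$. So no branches or directions have to be constructed.
\item \emph{Stay in $L^2$.} The loss of $L^2$ norm under $\cL_{ib}^N$ is a variance. Going around a rectangle bounds this variance from below. Conditional expectations control the oscillation inside the cells.
\end{enumerate}
Steps (2) and (3) also have antecedents. Stoyanov \cite{Sto11} runs Dolgopyat's argument on cylinders. Dyatlov and Jin \cite{DJ18} obtain a contraction from four-point phases on successive partitions, and Wu \cite{Wu26} uses such phases on adaptive partitions.

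\smallskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} states the results we quote. Sections~\ref{sec:temporal} and~\ref{sec:cyl} prove Theorem~\ref{thm:B}. Section~\ref{sec:L2}, which is independent of them, proves Proposition~\ref{prop:L2}. Section~\ref{sec:mixing} deduces Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

Here we fix coordinates on the space of geodesics and recall the symbolic model.

\medskip\noindent\textbf{Notation.}
Positive constants $C,c$ may vary from one formula to the next, and $X\asymp Y$ means $cY\le X\le CY$. Words and concatenations are always admissible. We write $|I|$ for the length of a word and $h_N=\sum_{k<N}h\circ\sigma^k$. For $h$ on $\Sigma^+$, let $|h|_\theta$ be the least constant such that $|h(x)-h(y)|\le|h|_\theta\theta^k$ whenever $x$ and $y$ share their first $k\ge0$ letters. The norm $\|h\|_\theta=\|h\|_\infty+|h|_\theta$ defines the Banach algebra $\cF_\theta$. We are free to increase $\theta<1$, and we take it so close to $1$ that the finitely many H\"older functions we fix belong to $\cF_\theta$.

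\subsection{Coordinates}
We use the upper half-space $\HH^n=\RR^{n-1}\times(0,\infty)$, and lift $\psi$ to $S\HH^n$, which carries a $G$-invariant metric. Let $a_t\in G$ be the dilation by $e^{-t}$, and let $v_0$ be the downward unit vector at $(0,1)$. We call $g\in G$ a \emph{frame over} $gv_0$. The curve $t\mapsto ga_tv_0$ is the orbit of the geodesic flow from $g\infty$ to $g0$.

Put $\iota w=w/|w|^2$ and $\iota0=\infty$. For $u,w\in\RR^{n-1}$ with $|u||w|<1$, we say that the geodesic from $g\iota w$ to $gu$ has \emph{$g$-coordinates} $(u,w)$. Then
\begin{equation}\label{eq:scaling}
\text{the $ga_t$-coordinates of this geodesic are }(e^tu,e^{-t}w).
\end{equation}
Moore's theorem \cite{Moo66} states that the flow $g\mapsto ga_t$ on $\Gamma\backslash G$ is ergodic for the Haar probability.

\subsection{Markov sections}
By \cite{Bow73,Rat73}, the flow $f^t_\psi$ has Markov sections of arbitrarily small size $\eps_0$. We use them in the form recalled in \cite[\S2]{Sto11}. There are finitely many rectangles $R_\ell=[U_\ell,S_\ell]$ of diameter at most $\eps_0$. The sets $U_\ell,S_\ell\subset R_\ell$ are compact and have non-empty interior in a local strong unstable and a local strong stable manifold of $f^t_\psi$, respectively. There are an irreducible two-sided subshift of finite type $\Sigma$ in the letters $\ell$, and H\"older maps $p:\Sigma\to SM$ and $\tau:\Sigma^+\to(0,\eps_0]$, with the following properties. We write $z^+=(z_j)_{j\ge0}$.
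\begin{enumerate}
\item[(M1)] $f_\psi^{\tau(z^+)}p(z)=p(\sigma z)$. Every point of $SM$ is of the form $f^t_\psi p(z)$ with $0\le t<\tau(z^+)$.
\item[(M2)] The map $p$ sends $\{z_0=\ell\}$ onto $R_\ell$. If $z_j=z'_j$ for all $j\ge0$, then $p(z)$ and $p(z')$ lie on one local strong stable manifold. If $z_j=z'_j$ for all $j\le0$, they lie on one local weak unstable manifold.
\end{enumerate}
For each letter $\ell$ we fix a past $\omega^\ell$ that may precede it. We also use the following two facts, from \cite[\S3]{BR75} and \cite[Ch.~1--4]{PP90}. If $\Sigma$ is not aperiodic, one applies them on its cyclic classes.
\begin{enumerate}
\item[(M3)] The measure $\mu_\varpi$ is the image under $(z,t)\mapsto f^t_\psi p(z)$ of the normalization of $\hat\mu\otimes dt$ on $\{0\le t<\tau(z^+)\}$. Here $\hat\mu$ is the invariant Gibbs measure of a H\"older function on $\Sigma$.
\item[(M4)] Let $\mu$ be the image of $\hat\mu$ on $\Sigma^+$. It has full support, and there is a H\"older $\phi$ with $\cL_01=1$ and $\cL_0^*\mu=\mu$. On $\cF_\theta$, the number $1$ is an isolated simple eigenvalue of $\cL_0$, with spectral projection $h\mapsto\int h\,d\mu$.
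\end{enumerate}

For a word $V$ of length $N$ put $P_V(x)=e^{\phi_N(Vx)}$. Then $\sum_{|V|=N}P_V(x)=1$ and $\mu[VI]=\int_{[I]}P_V\,d\mu$. If $x,y\in[I]$, summing a geometric series gives, uniformly in $V$ and $I$,
\begin{equation}\label{eq:dist}
|P_V(x)-P_V(y)|\le C\theta^{|I|}P_V(x),\qquad P_V(x)\asymp\mu[VI]/\mu[I].
\end{equation}
Adding one letter to a word therefore reduces its measure by a bounded factor. On the left this holds because $\phi$ is bounded, and on the right because $\mu[V\ell\ell']/\mu[V\ell]\asymp\mu[\ell\ell']/\mu[\ell]$. Hence
\begin{equation}\label{eq:doubling}
\mu[JI],\ \mu[IJ]\ \ge\ c^{|J|}\mu[I].
\end{equation}

Finally, the definition of $\Delta$ gives, for $|V|=N$,
\begin{equation}\label{eq:cocycle}
\Delta_{\omega V}(x,y)=\tau_N(Vx)-\tau_N(Vy)+\Delta_\omega(Vx,Vy).
\end{equation}
So for $x,y\in[I]$, a change of $\omega$ changes $\Delta_{\omega V}(x,y)$ by at most $D(VI)$. It also follows that $D(VI)\le D(I)$, while $D(IV)\le D(I)$ is obvious.

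\section{The temporal distance}\label{sec:temporal}

In this section we define the temporal distance on the sphere at infinity, expand it to first order, and compute it when the first-order term is bounded.

\subsection{Four geodesics}
The following is Otal's construction of the cross ratio \cite{Ota92}, with lengths weighted by $\psi$. For a segment $\seg$ of an orbit of the geodesic flow put $L(\seg)=\int_\seg\psi$. This is the time that $f^t_\psi$ spends on $\seg$.

Let $\xi_0,\xi_1,\eta_0,\eta_1\in\partial\HH^n$, with $\xi_i\ne\eta_j$ for all $i,j$. Let $\seg_{ij}$ be a segment of the orbit from $\xi_i$ to $\eta_j$. The \emph{mismatch} of these segments is the largest of four distances in $S\HH^n$: those between the initial vectors of $\seg_{i0}$ and $\seg_{i1}$, and those between the final vectors of $\seg_{0j}$ and $\seg_{1j}$.

\begin{lemma}\label{lem:Q}
There is a number $Q=Q(\xi_0,\xi_1;\eta_0,\eta_1)$ such that, for all segments with mismatch $\delta\le K$,
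\[
\Big|Q-\sum_{i,j}(-1)^{i+j}L(\seg_{ij})\Big|\le C_K\,\delta .
\]
The constant $C_K$ depends only on $K$ and $\psi$.
\end{lemma}

\begin{proof}
Consider two vectors at distance at most $\delta$ with the same forward endpoint. After moving one of them for a time $O(\delta)$, they lie on one stable horosphere, and their distance at time $t\ge0$ is then $O(e^{-t}\delta)$. Since $\psi$ is bounded and Lipschitz, their $\psi$-lengths up to any small horoball at that endpoint differ by $O(\delta)$. The same holds for backward endpoints. So the alternating sum changes by $O(\delta)$ if we prolong the segments up to small horoballs at the four endpoints. As the horoballs shrink, the mismatch of the prolonged segments tends to $0$. Their alternating sums are therefore Cauchy, and the limit is $Q$.
\end{proof}

The function $Q$ is $\Gamma$-invariant. For $|u||w|<1$ put
\[
q_g(u,w)=Q(g\infty,g\iota w;\,g0,gu).
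\]
It vanishes when $u=0$ or $w=0$, and $q_{ga_t}(e^tu,e^{-t}w)=q_g(u,w)$ by \eqref{eq:scaling}. Using one horoball at each endpoint, we see that for $u_j,w_i$ in the open unit ball
\begin{equation}\label{eq:additive}
Q(g\iota w_0,g\iota w_1;\,gu_0,gu_1)=\sum_{i,j}(-1)^{i+j}q_g(u_j,w_i).
\end{equation}

\subsection{The first-order term}
For $|u|,|w|<1$, the geodesic from $\iota w$ to $u$ crosses the totally geodesic hemisphere $\{|z|=1\}$ once, transversally. Let $v(u,w)$ be its unit tangent vector there, and let $1/\Theta(u,w)>0$ be the derivative of $-\log|z|$ along this vector. Both $v$ and $\Theta$ are smooth. Put
\[
\Psi_g(u,w)=\Theta(u,w)\,\psi\big(gv(u,w)\big),\qquad F(g)=\partial_u\partial_w\Psi_g(0,0),\qquad W(g,T)=\int_0^TF(ga_t)\,dt .
\]
Thus $F(g)$ and $W(g,T)$ are bilinear forms in $(u,w)$, and $\|\cdot\|$ denotes their operator norm. Since $\Gamma\backslash G$ is compact, $\Psi_g$ is bounded in $C^{2+\alpha}$ on $\{|u|,|w|\le\frac12\}$, uniformly in $g$. In particular
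\begin{equation}\label{eq:W}
W(g,T+T')=W(g,T)+W(ga_T,T'),\qquad\|W(g,T)\|\le CT .
\end{equation}

\begin{lemma}\label{lem:expansion}
For $g\in G$, $T\ge0$, $|u|\le\frac12e^{-T}$ and $|w|\le\frac12$,
\[
\big|q_g(u,w)-W(g,T)[u,w]\big|\le Ce^{-T}.
\]
\end{lemma}

\begin{proof}
For $0\le t\le T$, the geodesic from $\iota w$ to $u$ crosses $\{|z|=e^{-t}\}$ at the vector $a_tv(e^tu,e^{-t}w)$. Its arc length element there is $\Theta(e^tu,e^{-t}w)\,dt$. So the image under $g$ of the segment $0\le t\le T$ has $\psi$-length
\[
\int_0^T\Psi_{ga_t}(e^tu,e^{-t}w)\,dt .
\]
Take these segments on the four geodesics with $g$-coordinates $(0,0)$, $(u,0)$, $(0,w)$, $(u,w)$. Since $v$ is smooth, their mismatch is $O(|u|)$ at $t=0$ and $O(e^{-T}|w|)$ at $t=T$. By Lemma~\ref{lem:Q}, the alternating sum of their $\psi$-lengths is $q_g(u,w)+O(e^{-T})$.

The alternating sum of the four integrands is a mixed second difference of $\Psi_{ga_t}$. It equals
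\[
F(ga_t)[u,w]+O\Big(|u||w|\big((e^t|u|)^\alpha+(e^{-t}|w|)^\alpha\big)\Big).
\]
The integral of the error over $[0,T]$ is $O(|u||w|)=O(e^{-T})$.
\end{proof}

\subsection{The bounded case}
Let $\bar\psi>0$ be the Liouville mean of $\psi$.

\begin{lemma}\label{lem:rigid}
If $\sup_{g,T}\|W(g,T)\|<\infty$, then for all $g\in G$ and $|u|,|w|<1$,
\[
q_g(u,w)=\bar\psi\,\log\big(1-2\langle u,w\rangle+|u|^2|w|^2\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a bounded $2$-form.} We have $|q_g(u,w)|\le C|u||w|$ whenever $|u||w|\le\frac14$. Indeed, by \eqref{eq:scaling} we may assume that $|w|=\frac12$ and $|u|=\frac12e^{-T}$, and Lemma~\ref{lem:expansion} applies.

Let $X$ be the space of pairs $(\xi,\eta)$ of distinct boundary points. When $(\xi_0,\eta_0)$ ranges over a compact subset of $X$, we can write it as $(g\infty,g0)$ with $g$ in a compact subset of $G$. So $|Q(\xi_0,\xi_1;\eta_0,\eta_1)|\le Cd(\xi_0,\xi_1)\,d(\eta_0,\eta_1)$ for $(\xi_1,\eta_1)$ near $(\xi_0,\eta_0)$, locally uniformly. By \eqref{eq:additive}, the mixed second difference quotients of each $q_g$ are locally bounded on $\{|u|,|w|<1\}$. As $q_g$ vanishes on the axes, it is locally Lipschitz there, and its distributional derivatives $\partial_{u_i}\partial_{w_j}q_g$ are locally bounded functions.

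Consider the forms $\sum\partial_{u_i}\partial_{w_j}q_g\,du_i\wedge dw_j$ in the charts of $X$ given by the $g$-coordinates. Changes of chart act on $\xi$ and $\eta$ separately. By \eqref{eq:additive}, on an overlap the two functions $q_g$ differ locally by a function of $\xi$ plus a function of $\eta$. So these forms define one measurable $2$-form $\Omega$ on $X$, which is $\Gamma$-invariant.

\emph{Step 2: ergodicity.} Let $\kappa(g)$ be the matrix of $\Omega$ at the origin of the $g$-coordinates. It is defined for almost every $g$, and it is a function on $\Gamma\backslash G$. The map $(u,w)\mapsto(e^tu,e^{-t}w)$ preserves each $du_i\wedge dw_j$, so $\kappa(ga_t)=\kappa(g)$. By Moore's theorem, $\kappa$ is almost everywhere constant. For each $h\in G$ we then have $\kappa(hg)=\kappa(g)$ for almost every $g$, which says that $h^*\Omega=\Omega$. Hence $\partial_u\partial_wq_g$ does not depend on $g$. A continuous function on a product of balls that vanishes on the axes is determined by these derivatives. So $q_g$ does not depend on $g$.

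\emph{Step 3: averaging.} By Lemma~\ref{lem:Q}, $q_g(u,w)$ is a limit, uniform in $g$, of alternating sums of integrals of $v\mapsto\psi(gv)$ over segments that do not depend on $g$. For each $v$, the mean of $\psi(gv)$ over $g\in\Gamma\backslash G$ is $\bar\psi$. Therefore $q_g$ is $\bar\psi$ times the corresponding function for $\psi\equiv1$.

It remains to compute that function. The distance between small horoballs of Euclidean diameters $d,d'$ at $\xi,\eta\in\RR^{n-1}$ is $\log(|\xi-\eta|^2/dd')$. The distance from the second one to the horoball of height $H$ at $\infty$ is $\log(H/d')$. The alternating sum is thus $\log(|\iota w-u|^2/|\iota w|^2)$, as claimed.
\end{proof}

\section{Cylinders and the proof of Theorem~\ref{thm:B}}\label{sec:cyl}

We now compare $D(I)$ with the integral $W$ along an orbit that follows $I$. Let $z\in\Sigma$ and $I=z_0\cdots z_k$. Let $g$ be a frame over a lift of $p(z)$, and let $T$ be the hyperbolic length of the orbit segment from $p(z)$ to $p(\sigma^kz)$. We say that $(g,T)$ is \emph{coded by} $I$. Note that $ck\le T\le Ck$.

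\begin{lemma}\label{lem:shape}
If $\eps_0$ is small, there is $\rho>0$ with the following property. For each $(g,T)$ coded by $I$ there are sets $\mathsf U,\mathsf S\subset\RR^{n-1}$ such that each of $e^T\mathsf U$ and $\mathsf S$ lies in $B(0,\frac12)$ and contains a closed ball of radius $\rho$, and
\begin{equation}\label{eq:Dq}
D(I)=\sup\Big\{\Big|\sum_{i,j}(-1)^{i+j}q_g(u_j,w_i)\Big|:\ u_0,u_1\in\mathsf U,\ w_0,w_1\in\mathsf S\Big\}.
\end{equation}
Moreover, $I$ determines $T$ up to a bounded error.
\end{lemma}

\begin{proof}
Let $\tilde R_0$ be the lift of $R_{z_0}$ that contains $gv_0$. For every $z'$ with $z'_0\cdots z'_k=I$, lift the orbit of $p(z')$ starting from $\tilde R_0$. Since $\eps_0$ is small compared with the injectivity radius, the itinerary determines the successive lifted rectangles. In particular all these orbits pass through the same lift $\tilde R_k$ of $R_{z_k}$. This gives the last claim.

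By (M2), the backward endpoint of the lifted orbit depends only on $(z'_j)_{j\le0}$, and the forward endpoint only on $(z'_j)_{j\ge k}$. These two sequences can be chosen independently. So the pairs of endpoints fill the product of the set of backward endpoints of $\tilde R_0$ and the set of forward endpoints of $\tilde R_k$. Let $\mathsf S$ and $\mathsf U$ be these two sets in $g$-coordinates. They have non-empty interior, because the backward endpoint is a local coordinate on a strong stable manifold, and the forward endpoint is one on a strong unstable manifold.

Now $g$ is a frame over a point of $\tilde R_0$, and $ga_T$ is a frame over a point of $\tilde R_k$. By \eqref{eq:scaling}, $e^T\mathsf U$ is the set of forward endpoints of $\tilde R_k$ in $ga_T$-coordinates. Hence $\mathsf S$ and $e^T\mathsf U$ lie in $B(0,C\eps_0)$. Modulo $\Gamma$ there are finitely many rectangles, and the frames over each form a compact set. This gives a uniform $\rho$.

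Finally, take pasts $\omega_0,\omega_1$ and points $x_0,x_1\in[I]$. On the lifted orbit coded by $\omega_ix_j$, take the segment from the return $-N$ to the return $N$. As $p$ is H\"older, the mismatch of these four segments tends to $0$. Their $\psi$-lengths are Birkhoff sums of $\tau$, and the terms of non-negative index cancel in the alternating sum. By Lemma~\ref{lem:Q}, the value of $Q$ at the four endpoints is $\Delta_{\omega_0}(x_0,x_1)-\Delta_{\omega_1}(x_0,x_1)$. Now \eqref{eq:additive} gives \eqref{eq:Dq}.
\end{proof}

By Lemma~\ref{lem:expansion}, the sum in \eqref{eq:Dq} is $W(g,T)[u_1-u_0,w_1-w_0]+O(e^{-T})$. Therefore
\[
\rho^2\|W(g,T)\|-C\le e^TD(I)\le\|W(g,T)\|+C .
\]
Put $\Lambda(I)=e^TD(I)$, using any one of the values of $T$ for $I$. We obtain
\begin{equation}\label{eq:compare}
1+\Lambda(I)\asymp1+\|W(g,T)\|\qquad\text{for every $(g,T)$ coded by $I$.}
\end{equation}

\begin{lemma}[Non-integrability]\label{lem:lower}
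$\inf_I\Lambda(I)>0$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(I_k)\to0$. We may assume that all the $I_k$ begin with the same letter. We may also assume that $|I_k|\to\infty$, because a word with $D=0$ can be prolonged at will.

Let $J$ be any word, and let $\ell$ be its last letter. By irreducibility there is a word $V$ such that $JVI_k$ is admissible for all $k$. Adding a fixed word on the left does not increase $D$, and it increases $T$ by a bounded amount. Hence $\Lambda(JVI_k)$ and $\Lambda(\ell VI_k)$ tend to $0$, and we fix $k$ so that both are at most $1$.

A segment coded by $JVI_k$ is a segment coded by $J$ followed by one coded by $\ell VI_k$. By \eqref{eq:compare}, $\|W\|\le C$ on the whole segment and on its second part, with $C$ independent of $J$. By \eqref{eq:W}, $\|W\|\le2C$ on the first part. Using \eqref{eq:compare} twice more, we find that $\Lambda(J)$ is bounded independently of $J$, and then that $\|W\|$ is bounded on all coded segments. By (M1), every orbit segment is coded, up to pieces of bounded length at its ends. So $W$ is bounded.

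Lemma~\ref{lem:rigid} now gives $q_g(u,w)=-2\bar\psi\langle u,w\rangle+O(|u|^2|w|^2)$ for $|u|,|w|\le\frac12$. By \eqref{eq:Dq}, $e^TD(I)\ge2\bar\psi\rho^2-Ce^{-T}$ whenever $(g,T)$ is coded by $I$. This contradicts the choice of the $I_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:lower} and \eqref{eq:compare}, $D(I)\asymp e^{-T}(1+\|W(g,T)\|)$ for every $(g,T)$ coded by $I$. Let $I'$ be obtained from $I$ by adding $m\ge1$ letters. Take a segment $(g',T')$ coded by $I'$, and its subsegment $(g,T)$ coded by $I$. Then $cm\le T'-T\le Cm$, and by \eqref{eq:W} the two values of $\|W\|$ differ by at most $Cm$. Hence
\[
\frac{c\,e^{-Cm}}{1+m}\le\frac{D(I')}{D(I)}\le C(1+m)e^{-cm},
\]
which implies \eqref{eq:D}.
\end{proof}

\section{Cancellation and the $L^2$ estimate}\label{sec:L2}

This section contains the proof of Proposition~\ref{prop:L2}. Fix $b_0>0$ and $|b|\ge b_0$. No constant will depend on $b$, and $\|\cdot\|$ is now the norm of $L^2(\mu)$.

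\subsection{The straightened roof}
Choose a point $x^\ell$ in each cylinder $[\ell]$, and put
\[
\chi(x)=\Delta_{\omega^\ell}(x,x^\ell)\quad(x\in[\ell]),\qquad\tilde\tau=\tau+\chi-\chi\circ\sigma .
\]
Both functions belong to $\cF_\theta$. Let $x,y\in[I]$, let $|V|=N$, and let $\ell,\ell'$ be the first letters of $I$ and $V$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:phase}
\tilde\tau_N(Vx)-\tilde\tau_N(Vy)=\Delta_{\omega^{\ell'}V}(x,y)-\Delta_{\omega^\ell}(x,y),
\end{equation}
which has absolute value at most $D(I)$. Let $\tilde\cL_s$ be the transfer operator with $\tilde\tau$ in place of $\tau$, and put $\cL=\tilde\cL_{ib}$. Since $|\cL h|^2\le\cL_0|h|^2$, both $\cL$ and $\cL_0$ have norm at most $1$ on $L^2(\mu)$.

\subsection{Cells}
A word $I$ is a \emph{cell} if $|b|D(I)\le1$ and no shorter non-empty prefix of $I$ has this property. By \eqref{eq:D}, the cylinders of the cells form a finite partition of $\Sigma^+$, and
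\begin{equation}\label{eq:cell}
c_0\le|b|D(I)\le1\qquad\text{for every cell }I .
\end{equation}
For cells of length one, the lower bound uses $|b|\ge b_0$. Let $\cP_j$ be the partition into the cylinders $[IJ]$, where $I$ is a cell and $|J|=j\ge0$. Let $E_j$ be the conditional expectation on $\cP_j$. We measure regularity by the Besov-type seminorm
\[
|h|_b=\sup_{j\ge0}\theta^{-j}\|h-E_jh\| .
\]

\begin{lemma}[Lasota--Yorke inequality]\label{lem:LY}
There is $C_1\ge1$ such that for every $k\ge1$ there is $N\ge k$, independent of $b$, with the following two properties.
\begin{enumerate}
\item[(i)] If $[IJ]\in\cP_j$ and $|V|=N$, then $[VIJ]$ lies in one atom of $\cP_{j+k}$.
\item[(ii)] $|\cL^Nh|_b\le C_1\|h\|+\theta^k|h|_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Delete the last $k$ letters of $VI$. By \eqref{eq:D} and \eqref{eq:cell}, the resulting word satisfies $|b|D\le C^{k+1}\theta^N$, which is at most $1$ for large $N$. So this word begins with a cell, and $VIJ$ is longer than that cell by at least $j+k$ letters.

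(ii) Put $h'=E_{j+k}h$, and let $x,y\in[IJ]\in\cP_j$. By (i), $h'(Vx)=h'(Vy)$ when $|V|=N$. By \eqref{eq:phase} and \eqref{eq:D}, the phases $b\tilde\tau_N$ at $Vx$ and $Vy$ differ by at most $|b|D(IJ)\le C\theta^j$. Together with \eqref{eq:dist} this gives
\[
|\cL^Nh'(x)-\cL^Nh'(y)|\le C_1\theta^j\,\cL_0^N|h'|(x),
\]
with $C_1$ independent of $N$. Averaging over $y$ and taking norms, we get $\|(1-E_j)\cL^Nh'\|\le C_1\theta^j\|h\|$. For the remainder, $\|(1-E_j)\cL^N(h-h')\|\le\|h-h'\|\le\theta^{j+k}|h|_b$.
\end{proof}

\subsection{Cancellation}
In the next lemma it is essential that $\delta$ does not depend on $N$.

\begin{lemma}\label{lem:cancel}
There are $\delta\in(0,1)$ and $m\ge1$ such that the following holds for all $N\ge m$. If $h$ is constant on each cylinder $[VI]$, where $I$ is a cell and $|V|=N$, then $\|\cL^Nh\|\le(1-\delta)\|h\|$.
\end{lemma}

\begin{proof}
Choose $m$ with $3C\theta^m\le\frac18$, where $C$ is the constant of \eqref{eq:D}. Fix a cell $I$. Let $x,y,V,V'$ be independent random variables. The points $x,y$ have law $\mu$ conditioned on $[I]$, and the words $V,V'$ of length $N$ have law $V\mapsto\mu[VI]/\mu[I]$. Put
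\[
\Box=\tilde\tau_N(Vx)-\tilde\tau_N(Vy)-\tilde\tau_N(V'x)+\tilde\tau_N(V'y).
\]
By \eqref{eq:phase}, $\Box=\Delta_{\omega_V}(x,y)-\Delta_{\omega_{V'}}(x,y)$, where $\omega_V$ is a past ending with $V$. In particular $|\Box|\le D(I)$.

\emph{Step 1: the phase is often of order one.} Choose $\omega,\omega'$ and $y_0,y_1\in[I]$ such that $|(\Delta_\omega-\Delta_{\omega'})(y_0,y_1)|\ge\frac12D(I)$. Fix any $x\in[I]$. Since $\Delta_\omega(y_0,y_1)=\Delta_\omega(x,y_1)-\Delta_\omega(x,y_0)$, one of $y_0,y_1$, say $y_*$, satisfies
\[
|(\Delta_\omega-\Delta_{\omega'})(x,y_*)|\ge\tfrac14D(I).
\]
Let $J$ and $J'$ consist of the last $m$ letters of $\omega$ and $\omega'$, and let $[IJ'']$ be the atom of $\cP_m$ containing $y_*$. Consider the event that $V$ ends with $J$, that $V'$ ends with $J'$, and that $y\in[IJ'']$. By the invariance of $\mu$ and \eqref{eq:doubling}, its probability is
\[
\mu[JI]\,\mu[J'I]\,\mu[IJ'']/\mu[I]^3\ge c^{3m}.
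\]
On this event, replacing $y_*,\omega,\omega'$ by $y,\omega_V,\omega_{V'}$ changes $(\Delta_\omega-\Delta_{\omega'})(x,y_*)$ by at most
\[
D(IJ'')+D(JI)+D(J'I)\le\tfrac18D(I).
\]
So $c_0/8\le|b\,\Box|\le1$ on this event, by \eqref{eq:cell}. Hence there is $c_1>0$, independent of $N$ and $I$, with
\begin{equation}\label{eq:often}
\mathbb E\big(|1-e^{ib\Box}|^2\ \big|\ x\big)\ge c_1\qquad\text{for every }x\in[I].
\end{equation}

\emph{Step 2: the variance.} Put $H=\cL^Nh$ and $d_V(x)=|e^{-ib\tilde\tau_N(Vx)}h(Vx)-H(x)|$. Since $H(x)$ is the mean of the numbers $e^{-ib\tilde\tau_N(Vx)}h(Vx)$ with weights $P_V(x)$,
\begin{equation}\label{eq:variance}
\sum_VP_V(x)\,d_V(x)^2=\cL_0^N|h|^2(x)-|H(x)|^2 .
\end{equation}
Because $h(Vx)=h(Vy)$, we have
\[
\big|H(y)-e^{ib(\tilde\tau_N(Vx)-\tilde\tau_N(Vy))}H(x)\big|\le d_V(x)+d_V(y).
\]
The same holds for $V'$. Eliminating $H(y)$ between the two inequalities gives
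\[
|1-e^{ib\Box}|\,|H(x)|\le d_V(x)+d_V(y)+d_{V'}(x)+d_{V'}(y).
\]
Square this and take expectations. By \eqref{eq:often}, \eqref{eq:dist} and \eqref{eq:variance},
\[
c_1\,\mathbb E|H(x)|^2\le16\,\mathbb E\,d_V(x)^2\le C\,\mathbb E\big(\cL_0^N|h|^2(x)-|H(x)|^2\big).
\]
Multiplying by $\mu[I]$ and summing over the cells, we get $c_1\|H\|^2\le C(\|h\|^2-\|H\|^2)$, which is the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:L2}}
Put $\eps=\delta/(2C_1)$ and $\|h\|_b=\|h\|+\eps|h|_b$. Choose $k\ge m$ with $2\theta^k\le\eps/2$, and take $N$ from Lemma~\ref{lem:LY}. By part (i) of that lemma with $j=0$, Lemma~\ref{lem:cancel} applies to $E_kh$. Hence
\[
\|\cL^Nh\|\le\|\cL^NE_kh\|+\|h-E_kh\|\le(1-\delta)\|h\|+\theta^k|h|_b .
\]
Adding $\eps$ times the inequality of Lemma~\ref{lem:LY}(ii), we obtain
\[
\|\cL^Nh\|_b\le(1-\tfrac\delta2)\|h\|+2\theta^k|h|_b\le(1-\tfrac\delta2)\|h\|_b .
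\]

It remains to allow $r\ne0$. The atoms of $\cP_j$ are cylinders of length greater than $j$. So for $\varphi\in\cF_\theta$,
\[
\|(1-E_j)(\varphi h)\|\le\|\varphi h-E_j\varphi\cdot E_jh\|\le\theta^j\big(\|\varphi\|_\infty|h|_b+|\varphi|_\theta\|h\|\big).
\]
Thus $\|\varphi h\|_b\le\|\varphi\|_\theta\|h\|_b$, and in particular $\|\varphi\|_b\le\|\varphi\|_\theta$. Now $\tilde\cL_s^Nh=\cL^N(e^{-r\tilde\tau_N}h)$, and $\|e^{-r\tilde\tau_N}\|_\theta\to1$ as $r\to0$. So there is $r_0>0$ such that $\tilde\cL_s^N$ contracts $\|\cdot\|_b$ by the factor $1-\delta/4$ when $|r|\le r_0$. Since $\tilde\cL_s$ is bounded on $L^2(\mu)$ uniformly in this strip, there is $\lambda<1$ with $\|\tilde\cL_s^jh\|\le C\lambda^j\|h\|_\theta$ for all $j\ge0$. Finally,
\[
\cL_s^jh=e^{-s\chi}\tilde\cL_s^j(e^{s\chi}h),\qquad\|e^{s\chi}h\|_\theta\le C(1+|b|)\|h\|_\theta.\qed
\]

\section{Proof of Theorem~\ref{thm:A}}\label{sec:mixing}

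The last step is the classical Laplace transform argument \cite{Pol85,Dol98}, for which an $L^2$ bound is enough. We may assume that $\int A\,d\mu_\varpi=0$ and that $A$ and $B$ have $C^\beta$ norm at most $1$. Put $\varrho(t)=\int A\cdot B\circ f^t_\psi\,d\mu_\varpi$. Then $|\varrho(t)-\varrho(t')|\le C|t-t'|^\beta$. We take $\theta$ so close to $1$ that $d(p(z),p(z'))^\beta\le C\theta^k$ whenever $z_j=z'_j$ for $|j|<k$.

\smallskip\noindent\emph{Step 1: passing to the semiflow.} Let $\bar f^t$ be the suspension semiflow on $\{(x,u):x\in\Sigma^+,\ 0\le u<\tau(x)\}$. It preserves $\bar\mu=\mu\otimes du/\bar\tau$, where $\bar\tau=\int\tau\,d\mu$. For a parameter $T\ge0$ put
\[
A_T(x,u)=A\big(f_\psi^{T+u}p(\omega^{x_0}x)\big)-c_T,\qquad B_T(x,u)=B\big(f_\psi^{T+u}p(\omega^{x_0}x)\big),
\]
where the constant $c_T$ is chosen so that $\int A_T\,d\bar\mu=0$. By (M2), $B_T(z^+,u)$ is within $Ce^{-cT}$ of $B(f_\psi^{T+u}p(z))$ for every $z\in\Sigma$. The same is true for $A$, since (M3) then gives $|c_T|\le Ce^{-cT}$. By (M3) and the invariance of $\mu_\varpi$, the correlation $\varrho_T(t)=\int A_T\cdot B_T\circ\bar f^t\,d\bar\mu$ satisfies
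\begin{equation}\label{eq:approx}
|\varrho(t)-\varrho_T(t)|\le Ce^{-cT}\qquad\text{for all }t\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the Laplace transform.} Put
\[
\hat A_s(x)=\int_0^{\tau(x)}e^{su}A_T(x,u)\,du,\qquad\check B_s(x)=\int_0^{\tau(x)}e^{-su}B_T(x,u)\,du .
\]
The map $f^T_\psi$ is $Ce^{CT}$-Lipschitz. So $\|\hat A_s\|_\theta\le Ce^{CT}$ and $\|\check B_s\|_\infty\le C$ for $|r|\le1$, and both functions are holomorphic in $s$. If $\bar f^t(x,u)=(\sigma^jx,u')$, then $t=\tau_j(x)+u'-u$. This substitution gives, for $r>0$,
\begin{equation}\label{eq:laplace}
\bar\tau\,\hat\varrho_T(s):=\bar\tau\int_0^\infty e^{-st}\varrho_T(t)\,dt=\sum_{j\ge0}\int\cL_s^j\hat A_s\cdot\check B_s\,d\mu-R(s).
\end{equation}
Here $R(s)$ is the part of the term $j=0$ where $u'<u$. It is entire, and bounded for $|r|\le1$.

By (M4) and analytic perturbation theory, near $s=0$ the operator $(1-\cL_s)^{-1}$ on $\cF_\theta$ equals $\Pi_s/(1-\lambda_s)$ plus a holomorphic operator. Here $\lambda_s=1-s\bar\tau+O(s^2)$ is the perturbed eigenvalue and $\Pi_s$ is its projection. Choose $b_0\in(0,\frac12)$ so that this holds on a neighbourhood of $\{|s|\le2b_0\}$, with no pole other than $0$. We have $\Pi_0\hat A_0=\bar\tau\int A_T\,d\bar\mu=0$. So $(1-\cL_s)^{-1}\hat A_s$ is holomorphic on this disc, and its norm is at most $Ce^{CT}$ by the maximum principle. For $r>0$ it equals $\sum_j\cL_s^j\hat A_s$, because $\cL_s$ is then a strict contraction for the sup norm.

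For $|b|\ge b_0$ and $|r|\le r_0$, the series in \eqref{eq:laplace} converges locally uniformly, by Theorem~\ref{thm:B} and Proposition~\ref{prop:L2}. Put $\gamma_0=\frac12\min(r_0,b_0)$. Then $\hat\varrho_T$ extends holomorphically to a neighbourhood of the strip $|r|\le\gamma_0$, and on this strip
\[
|\hat\varrho_T(s)|\le Ce^{CT}(1+|b|).
\]

\smallskip\noindent\emph{Step 3: inversion.} Fix a smooth probability density $\mathsf k$ supported in $(0,1)$, and put $\mathsf k_T(t)=e^T\mathsf k(e^Tt)$. Its Laplace transform is at most $C(1+e^{-T}|b|)^{-3}$ in absolute value for $|r|\le\gamma_0$. Extend $\varrho_T$ by $0$ to negative times. In the inversion formula for $\varrho_T*\mathsf k_T$ we may move the line of integration from $r=\gamma_0$ to $r=-\gamma_0$. This gives, for some $C_2>0$,
\[
|\varrho_T*\mathsf k_T(t)|\le Ce^{CT}e^{-\gamma_0t}\int_\RR\frac{1+|b|}{(1+e^{-T}|b|)^3}\,db\le Ce^{C_2T-\gamma_0t}.
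\]
By the H\"older continuity of $\varrho$ and \eqref{eq:approx}, for $t\ge1$ we get
\[
|\varrho(t)|\le C\big(e^{-\beta T}+e^{-cT}+e^{C_2T-\gamma_0t}\big).
\]
Taking $T=\gamma_0t/(2C_2)$ proves the theorem for $t\ge1$. For $t\le1$ the bound is trivial. \qed

\end{document}
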